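\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title{A Knapp example for the wave equation\\ in a model convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider the half-plane $\Omega=\{(x,y):x>0,\ y\in\R\}$ and the operator $\Delta_D=\partial_x^2+(1+x)\partial_y^2$, with the Dirichlet condition at $x=0$. This is Friedlander's model of a strictly convex domain. Ivanovici \cite{iv1} discovered that waves in $\Omega$ do not obey all the Strichartz estimates of $\R^2$. This paper gives a short proof of her theorem. We write down an exact solution as a superposition of eigenmodes, and we check by a first-order Taylor expansion that its terms have nearly the same argument on a large enough set.

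\begin{dfn}
A pair of exponents $q,r\in[2,\infty]$ is \emph{wave-admissible} in dimension $2$ if $\frac1q\le\frac12(\frac12-\frac1r)$, and \emph{sharp} in the case of equality. We use the norms
\[
\|f\|_{\dot H^s}=\|(-\Delta_D)^{s/2}f\|_{L^2(\Omega)},\qquad
\|f\|_{H^1}^2=\int_\Omega\big(|f|^2+|\partial_xf|^2+(1+x)|\partial_yf|^2\big)\,dx\,dy .
\]
\end{dfn}

The result to be proved is the following.

\begin{thm}[Ivanovici \cite{iv1}]\label{thm1}
Fix a sharp wave-admissible pair $(q,r)$ with $4<r<\infty$, and put
\[
\beta(r)=2\Big(\frac12-\frac1r\Big)-\frac1q+\frac16\Big(\frac14-\frac1r\Big)=\frac{19}{24}-\frac{5}{3r}.
\]
Let $\psi\in C_0^\infty((0,\infty))$ equal $1$ on $[\frac12,3]$, let $0<\epsilon<\frac18$, and set $s=\beta(r)-2\epsilon$. For all small $h>0$ one can find $V_{h,0},V_{h,1}\in C^\infty(\Omega)$ with $\psi(hD_y)V_{h,j}=V_{h,j}$ and
\begin{equation}\label{data}
\|V_{h,0}\|_{\dot H^{s}}+\|V_{h,1}\|_{\dot H^{s-1}}\le1,
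\end{equation}
for which the solution of
\begin{equation}\label{wave}
(\partial_t^2-\Delta_D)V_h=0,\qquad V_h|_{x=0}=0,\qquad (V_h,\partial_tV_h)|_{t=0}=(V_{h,0},V_{h,1})
\end{equation}
obeys
\begin{equation}\label{blow}
\|V_h\|_{L^q([0,1],L^r(\Omega))}\gtrsim h^{-2\epsilon}\longrightarrow\infty\qquad(h\to0).
\end{equation}
In addition, with $b=h^{(1-\epsilon)/2}$:
\begin{enumerate}
\item[(i)] the data vanish for $x$ outside a compact subset of $(0,b]$, and the $H^1$ norm of $V_h(t)$ in the region $x\ge b$ is $O(h^\infty)$, uniformly in $t$;
\item[(ii)] $\psi(hD_y)V_h=V_h$, and $\|(1-\psi(h\sqrt{-\Delta_D}))V_h(t)\|_{H^1}=O(h^\infty)$ uniformly in $t$;
\item[(iii)] the left side of \eqref{data} is comparable to $h^{-s}(\|V_{h,0}\|_{L^2}+h\|V_{h,1}\|_{L^2})$.
\end{enumerate}
\end{thm}

\begin{rmq}
Items (i) and (ii) spell out the localization asserted in \cite{iv1}. The support condition is stated there for $V_h$ itself and is obtained, for an approximate solution, modulo $O(h^\infty)$. For the data we get it exactly. For the solution the $O(h^\infty)$ tail cannot be removed, see Section \ref{sectail}.
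\end{rmq}

In $\R^2$, a solution with data in $\dot H^\gamma\times\dot H^{\gamma-1}$, where $\gamma=2(\frac12-\frac1r)-\frac1q$, belongs to $L^qL^r$ for every wave-admissible pair with $r<\infty$; see \cite{stri,gv,ls,kt}. Theorem \ref{thm1} thus exhibits a loss of $\frac16(\frac14-\frac1r)$ derivatives. There is no such loss outside a strictly convex obstacle, by a theorem of Smith and Sogge \cite{ss}. On general compact manifolds with boundary, estimates for a smaller set of pairs are due to Burq, Lebeau and Planchon \cite{blp} and to Blair, Smith and Sogge \cite{bss}. For the model $\Omega$, Ivanovici, Lebeau and Planchon found the sharp dispersion estimate \cite{ilp1}, and later proved the scale-invariant Strichartz estimates for $\frac1q\le(\frac12-\frac19)(\frac12-\frac1r)$ \cite{ilp2}. Ivanovici extended her counterexample to general domains in \cite{iv2}.

The proof in \cite{iv1} follows a conormal wave with a cusp through about $h^{-1/4}$ reflections. It controls the iterates of a reflection operator and then corrects the approximate solution to an exact one. The simplest earlier proof we know of is that of Ivanovici, Lebeau and Planchon \cite{ilp3}. They start from an exact sum of eigenmodes, convert it into a sum over reflections by an Airy--Poisson formula, and analyze the resulting oscillatory integrals with complex phase. Their construction also restricts the exponents further. Our argument yields that result too, by changing the value of one parameter.

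\begin{thm}[Ivanovici, Lebeau, Planchon \cite{ilp3}]\label{thm2}
Let $q,r\in[2,\infty]$ and $0<T\le1$. Suppose that
\[
\|e^{-it\sqrt{-\Delta_D}}f\|_{L^q([0,T],L^r(\Omega))}\le Ch^{-2(\frac12-\frac1r)+\frac1q}\|f\|_{L^2(\Omega)}
\]
for all small $h$ and all $f$ with $\psi(h\sqrt{-\Delta_D})f=f$. Then $\frac1q\le(\frac12-\frac1{10})(\frac12-\frac1r)$.
\end{thm}

Whispering gallery modes of one fixed order satisfy the free estimates \cite{iv1}; we neither use nor reprove this fact. We add modes of many orders, and give each order its own interval of tangential frequencies, chosen so that all of them have the same phase velocity and the same group velocity. The lower bound is then read off from the spectral sum itself. There is no parametrix, Poisson summation or stationary phase, and the only special-function input is the list of classical facts in Section \ref{secairy}.

Several ingredients are borrowed. Restricting frequencies to a set on which the phase is almost linear is the idea of Knapp's example for the Fourier restriction problem (see \cite{stri}). The distances $h^{1/2}$ and $h^{1/3}$ from the boundary come from \cite{iv1} and \cite{ilp3} respectively. The focusing times $4n\sqrt{a(1+a)}$ appear in \cite{iv1,ilp1}. Our solution is a close relative of the wave packet of \cite{ilp3}, with a sharp spectral cutoff in place of a Gaussian one. That paper also bounds the norms from below on small boxes around the focusing points, and observes that the correction to the Airy phase is harmless at distances $a\gtrsim h^{1/2}$. Superpositions of gallery modes have been used for a different, degenerate wave equation by Avadanei \cite{av}. What we add is the direct proof of coherence, Proposition \ref{propcoh}.

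Section \ref{secgal} recalls the gallery modes. The solution is defined in Section \ref{secsum}, and its norms are estimated in Section \ref{secnorm}, which also proves Theorem \ref{thm2}. Section \ref{secend} completes the proof of Theorem \ref{thm1}. Throughout, $h$ is small, and the constants in $\lesssim$, $\simeq$ and $O(\cdot)$ do not depend on $h$, $a$, $k$ or $n$.

\section{Whispering gallery modes}\label{secgal}

Let $-\omega_1>-\omega_2>\cdots$ be the zeros of the Airy function. For $\eta>0$ put
\[
e_k(x,\eta)=\Ai(\eta^{2/3}x-\omega_k),\qquad \tau_k(\eta)=\big(\eta^2+\omega_k\eta^{4/3}\big)^{1/2}.
\]
The Fourier transform in $y$ turns $-\Delta_D$ into $-\partial_x^2+(1+x)\eta^2$. Since $\Ai''(z)=z\Ai(z)$, the function $e_k(\cdot,\eta)$ is a Dirichlet eigenfunction of this operator on $(0,\infty)$, with eigenvalue $\tau_k(\eta)^2$. The eigenvalues are distinct, so these functions are orthogonal. By \eqref{ail2},
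\begin{equation}\label{eknorm}
\|e_k(\cdot,\eta)\|_{L^2(0,\infty)}^2\simeq\eta^{-2/3}\omega_k^{1/2}.
\end{equation}
Consider a finite sum $f=\sum_k\int e^{iy\eta}e_k(x,\eta)\varphi_k(\eta)\,d\eta$, with each $\varphi_k$ bounded and compactly supported in $(0,\infty)$. Then $f$ is smooth, and a function $F(\sqrt{-\Delta_D})$ acts on it by multiplying $\varphi_k$ by $F(\tau_k)$. Plancherel's theorem and orthogonality give
\begin{equation}\label{planch}
\|f\|_{L^2(\Omega)}^2=2\pi\sum_k\int|\varphi_k(\eta)|^2\,\|e_k(\cdot,\eta)\|_{L^2(0,\infty)}^2\,d\eta .
\end{equation}

\section{Coherent sums of gallery modes}\label{secsum}

\subsection{Choice of the solution}

Let $h^{1/2}\le a\le h^{1/3}$. Define
\[
\eta_k=(\omega_k/a)^{3/2},\qquad \K=\{k:\ 1\le h\eta_k\le2\},\qquad w=(ah)^{-1/2},\qquad M=ah^{-1/2}\ge1 .
\]
For Theorem \ref{thm1} only the case $a=h^{1/2}$, $M=1$ is needed. Our solution is
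\begin{equation}\label{defu}
u(t,x,y)=\sum_{k\in\K}\int_{\eta_k-w}^{\eta_k+w}e^{i(y\eta-t\tau_k(\eta))}\Ai(\eta^{2/3}x-\omega_k)\,d\eta .
\end{equation}
It solves the wave equation and satisfies the Dirichlet condition exactly: $u(t)=e^{-it\sqrt{-\Delta_D}}u(0)$.

Put $\ell=\frac43a^{3/2}$. The asymptotic formula \eqref{aizero} for the zeros says that the $\eta_k$ are almost in arithmetic progression:
\begin{equation}\label{arith}
\ell\eta_k=2\pi k-\frac\pi2+O(1/k).
\end{equation}
Since $a^{3/2}/h\ge h^{-1/4}$ is large, it follows that
\begin{equation}\label{count}
k\simeq a^{3/2}/h\quad(k\in\K),\qquad \#\K\simeq a^{3/2}/h,\qquad w\,\#\K\simeq M/h .
\end{equation}
Also $hw\le h^{1/4}$. Hence, for all $k$ and $\eta$ occurring in \eqref{defu},
\begin{equation}\label{range}
\tfrac12\le\eta/\eta_k\le2,\qquad \omega_k=a\eta_k^{2/3}\le2a\eta^{2/3},\qquad \tfrac12\le h\eta\le h\tau_k(\eta)\le3 .
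\end{equation}

\subsection{Phase and group velocities}

\begin{lemma}\label{lemvel}
Let $c=\sqrt{1+a}$ and $v=c-\frac{a}{3c}$. For $k\in\K$ and $|\sigma|\le w$,
\[
\tau_k(\eta_k+\sigma)=c\eta_k+v\sigma+O(1).
\]
\end{lemma}

\begin{proof}
Since $\omega_k=a\eta_k^{2/3}$, we have $\tau_k(\eta)=\eta_kG(\eta/\eta_k)$, where $G(\zeta)=(\zeta^2+a\zeta^{4/3})^{1/2}$ does not depend on $k$. Here $G(1)=c$ and $G'(1)=(1+\frac23a)/c=v$. On $\frac12\le\zeta\le2$ the function $G$ is smooth in $(\zeta,a)$ and is linear in $\zeta$ when $a=0$, so $G''=O(a)$. The Taylor remainder is therefore $O(a\sigma^2/\eta_k)$, and $a\sigma^2/\eta_k\le ahw^2=1$.
\end{proof}

The following picture motivates the next step but is not used in its proof. Near $x=a$, the sum over $k$ produces a row of peaks of width $h$ and spacing $\ell$, moving with speed $c$. The integral in $\eta$ multiplies it by an envelope of width $1/w\simeq\ell/M$, moving with speed $v$. The $n$-th peak crosses the center of the envelope at the time
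\begin{equation}\label{tn}
t_n=\frac{n\ell}{c-v}=4nc\sqrt a .
\end{equation}

\subsection{Constructive interference}

\begin{prop}\label{propcoh}
There is an absolute constant $\delta_0\in(0,\frac19]$ with the following property. Let $0<\delta\le\delta_0$, let $n$ be an integer with $0\le n\le\delta a^{-1/2}$, and set $I_n=[t_n,\,t_n+\delta\sqrt a/M]$. Then $I_n\subset[0,9\delta]$, and
\begin{equation}\label{box}
|u(t,x,y)|\gtrsim M/h\qquad\text{if}\quad t\in I_n,\quad |x-a|\le\delta h^{2/3},\quad |y-ct+n\ell|\le\delta h .
\end{equation}
\end{prop}

\begin{proof}
The inclusion follows from \eqref{tn} and $c\le2$. Fix $(t,x,y)$ as in \eqref{box}, and let $k\in\K$ and $\eta=\eta_k+\sigma$ with $|\sigma|\le w$.

\emph{The amplitude is positive.} By \eqref{range} and the mean value theorem,
\[
|\eta^{2/3}x-\omega_k|\le\eta^{2/3}|x-a|+a|\eta^{2/3}-\eta_k^{2/3}|\le3^{2/3}\delta+\tfrac23(2h)^{1/3}aw\le2,
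\]
because $h^{1/3}aw=a^{1/2}h^{-1/6}\le1$. Thus $\Ai(\eta^{2/3}x-\omega_k)\ge m:=\min_{[-2,2]}\Ai>0$.

\emph{The phase is almost constant.} Put $Y=y-ct+n\ell$. By \eqref{tn}, $y-vt=Y+(c-v)(t-t_n)$. Lemma \ref{lemvel} gives
\begin{align*}
y\eta-t\tau_k(\eta)&=\eta_k(y-ct)+\sigma(y-vt)+O(t)\\
&=-n\ell\eta_k+\eta Y+\sigma(c-v)(t-t_n)+O(t).
\end{align*}
The last three terms are $O(\delta)$, since
\[
|\eta Y|\le3\delta,\qquad |\sigma(c-v)(t-t_n)|\le wa\cdot\delta\sqrt a/M=\delta,\qquad 0\le t\le9\delta .
\]
By \eqref{arith}, the first term equals $-2\pi nk+\frac\pi2n+O(n/k)$, and \eqref{count} gives $n/k\lesssim\delta h/a^2\le\delta$. Therefore
\[
e^{i(y\eta-t\tau_k(\eta))}=i^n\,e^{iO(\delta)}
\]
with an absolute implied constant. Choose $\delta_0$ so that this $O(\delta)$ is at most $\pi/3$ in absolute value. Then, by \eqref{count},
\[
|u(t,x,y)|\ge\operatorname{Re}\big(i^{-n}u(t,x,y)\big)\ge\frac m2\cdot2w\,\#\K\simeq M/h.\qedhere
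\]
\end{proof}

\section{Strichartz norms of the solution}\label{secnorm}

\begin{prop}\label{propnorm}
For $q,r\in[2,\infty]$ and fixed $0<T\le1$,
\begin{equation}\label{main}
\|u\|_{L^q([0,T],L^r(\Omega))}\gtrsim M^{\frac14-\frac1q}\,h^{-\frac{19}{24}+\frac5{3r}}\,\|u(0)\|_{L^2(\Omega)} .
\end{equation}
\end{prop}

\begin{proof}
Take $\delta=\min(\delta_0,T/9)$. The intervals $I_n\subset[0,T]$ are disjoint and there are at least $\delta a^{-1/2}$ of them, so their total length is at least $\delta^2/M$. For $t\in I_n$, the rectangle in \eqref{box} lies in $\Omega$ and has area $4\delta^2h^{5/3}$. Hence
\[
\|u\|_{L^q([0,T],L^r(\Omega))}\gtrsim\frac Mh\,h^{\frac5{3r}}M^{-\frac1q}.
\]
On the other hand, $\eta^{-2/3}\omega_k^{1/2}\simeq h^{1/3}a^{1/2}$ in \eqref{defu}. So \eqref{eknorm}, \eqref{planch} and \eqref{count} give
\begin{equation}\label{l2}
\|u(0)\|_{L^2(\Omega)}^2\simeq\frac Mh\,h^{1/3}a^{1/2}=M^{3/2}h^{-5/12}.
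\end{equation}
Dividing the first bound by the square root of the second proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $a=h^{1/3}$, so that $M=h^{-1/6}$. By \eqref{range}, the hypothesis applies to $f=u(0)$. Comparing it with \eqref{main} as $h\to0$ gives
\[
\frac56-\frac5{3r}-\frac1{6q}\le1-\frac2r-\frac1q ,
\]
which is $\frac1q\le\frac25(\frac12-\frac1r)$.
\end{proof}

\section{End of the proof of Theorem \ref{thm1}}\label{secend}

Take $a=h^{1/2}$, so that $M=1$. Put $W=u/\|u(0)\|_{L^2}$, $f_0=W(0)$ and $f_1=\partial_tW(0)$. By \eqref{range}, $\psi(hD_y)W=\psi(h\sqrt{-\Delta_D})W=W$. By \eqref{main}, \eqref{planch} and \eqref{range},
\begin{equation}\label{W}
\|W\|_{L^q([0,1],L^r(\Omega))}\gtrsim h^{-\beta(r)},\qquad \|f_j\|_{\dot H^\mu}\simeq h^{-\mu-j}\quad(j=0,1,\ |\mu|\le1).
\end{equation}
So a small constant multiple of $h^sW$ already satisfies \eqref{data}, \eqref{blow}, (ii) and (iii). It remains to arrange (i), which we do by cutting off the data.

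For $x\ge4a$, \eqref{range} gives $\eta^{2/3}x-\omega_k\ge\frac12\eta^{2/3}x\ge\frac14h^{-2/3}x\ge h^{-1/6}$. We insert the decay \eqref{aidecay} in \eqref{defu} and apply Plancherel's theorem in $y$. All the other factors, including $1/\|u(0)\|_{L^2}$, are bounded by powers of $1/h$. Hence, uniformly in $t$,
\begin{equation}\label{tail}
\|W(t)\|_{H^1(x\ge4a)}+\|\partial_tW(t)\|_{H^1(x\ge4a)}=O(h^\infty).
\end{equation}
Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. For $0<\rho<b/4$, the function
\[
\theta(x)=\chi(x/\rho)-\chi(2x/b)
\]
is supported in $[\rho,b]$. Since $b/2\ge4a$ for small $h$, \eqref{tail} shows that $\|\chi(2x/b)f_j\|_{H^1}=O(h^\infty)$. Since $f_j$ vanishes at $x=0$, we have $\|f_j\|_{L^2(x<2\rho)}\le2\rho\|\partial_xf_j\|_{L^2(x<2\rho)}$. It follows that $(1-\chi(x/\rho))f_j\to0$ in $H^1$ as $\rho\to0$, for fixed $h$. We can thus choose $\rho=\rho(h)$ so that
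\begin{equation}\label{cut}
\|(1-\theta)f_j\|_{H^1}=O(h^\infty),\qquad j=0,1 .
\end{equation}

Let $\widetilde W$ be the Dirichlet wave with data $(\theta f_0,\theta f_1)$. Multiplication by $\theta$ and the wave flow both preserve the space of functions with $y$-frequencies in $[\frac1{2h},\frac3h]$. On that space $-\Delta_D\ge D_y^2\ge1$, so the $\dot H^1$ norm controls the $H^1$ norm and every $\dot H^\mu$ norm with $\mu\le1$. From \eqref{cut} and conservation of energy we get
\begin{equation}\label{diff}
\sup_t\|\widetilde W(t)-W(t)\|_{H^1}=O(h^\infty).
\end{equation}
As $H^1\subset L^r(\Omega)$ for $2\le r<\infty$, both estimates in \eqref{W} remain true for $\widetilde W$ and its data $\theta f_j$.

Finally let $V_h=\kappa h^s\widetilde W$, with $\kappa>0$ a small constant. The left side of \eqref{data} and $h^{-s}(\|V_{h,0}\|_{L^2}+h\|V_{h,1}\|_{L^2})$ are both comparable to $\kappa$, which gives \eqref{data} and (iii). Moreover
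\[
\|V_h\|_{L^q([0,1],L^r(\Omega))}\gtrsim h^{s-\beta(r)}=h^{-2\epsilon},
\]
which is \eqref{blow}. Item (i) follows from the support of $\theta$, \eqref{tail} and \eqref{diff}. Item (ii) follows from the frequency support of $\widetilde W$, the identity $\psi(h\sqrt{-\Delta_D})W=W$ and \eqref{diff}. This proves Theorem \ref{thm1}.\qed

\section{Appendix}

\subsection{Airy functions}\label{secairy}

We have used the following classical facts, which can be found in \cite[\S10.4 and Table 10.13]{as}. The function $\Ai$ solves $\Ai''(z)=z\Ai(z)$, and
\begin{gather}
|\Ai(z)|+|\Ai'(z)|\lesssim e^{-z}\qquad(z\ge0),\label{aidecay}\\
\Ai(-z)=\pi^{-1/2}z^{-1/4}\Big(\cos\big(\tfrac23z^{3/2}-\tfrac\pi4\big)+O(z^{-3/2})\Big)\qquad(z\ge1).\notag
\end{gather}
Squaring and integrating gives
\begin{equation}\label{ail2}
\int_{-\omega}^\infty\Ai(z)^2\,dz\simeq\omega^{1/2}\qquad(\omega\ge1).
\end{equation}
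The zeros $-\omega_k$ are negative, $\omega_1=2.338\ldots$, and $\Ai>0$ on $(-\omega_1,\infty)$, in particular on $[-2,2]$. Lastly, $\omega_k=\big(\frac{3\pi}{8}(4k-1)\big)^{2/3}(1+O(k^{-2}))$, that is,
\begin{equation}\label{aizero}
\frac43\,\omega_k^{3/2}=2\pi k-\frac\pi2+O(1/k).
\end{equation}

\subsection{The tail of the solution}\label{sectail}

No nonzero finite-energy solution $V$ of \eqref{wave} vanishes for all $x\ge b$ and $0\le t\le1$, if $b<\frac12$. Indeed, its Fourier transform in $y$ solves $(\partial_x^2-\partial_t^2)\hat V=(1+x)\eta^2\hat V$. Regard this as a one-dimensional wave equation with $x$ as the evolution variable. Finite speed of propagation from the line $x=b$ gives $\hat V=0$ for all $x>0$ and $b<t<1-b$. Then $V=0$ by conservation of energy. This is why the statement about $V_h(t)$ in Theorem \ref{thm1}(i) can only hold up to a remainder.

\begin{thebibliography}{99}

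\bibitem{as} M.~Abramowitz, I.~A.~Stegun (eds.): Handbook of Mathematical Functions, Dover (1972)

\bibitem{av} O.-N.~Avadanei: Strichartz estimates and gallery waves for the irrotational compressible Euler equation in a vacuum setting, arXiv:2504.17932

\bibitem{bss} M.~D.~Blair, H.~F.~Smith, C.~D.~Sogge: Strichartz estimates for the wave equation on manifolds with boundary, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26, 1817--1829 (2009)

\bibitem{blp} N.~Burq, G.~Lebeau, F.~Planchon: Global existence for energy critical waves in 3-D domains, J. Amer. Math. Soc. 21, 831--845 (2008)

\bibitem{gv} J.~Ginibre, G.~Velo: Generalized Strichartz inequalities for the wave equation, J. Funct. Anal. 133, 50--68 (1995)

\bibitem{iv1} O.~Ivanovici: Counterexamples to Strichartz estimates for the wave equation in domains, Math. Ann. 347, 627--673 (2010); arXiv:0805.2901

\bibitem{iv2} O.~Ivanovici: Counterexamples to the Strichartz inequalities for the wave equation in general domains with boundary, J. Eur. Math. Soc. 14, 1357--1388 (2012)

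\bibitem{ilp1} O.~Ivanovici, G.~Lebeau, F.~Planchon: Dispersion for the wave equation inside strictly convex domains I: the Friedlander model case, Ann. of Math. 180, 323--380 (2014)

\bibitem{ilp2} O.~Ivanovici, G.~Lebeau, F.~Planchon: Strichartz estimates for the wave equation on a 2D model convex domain, arXiv:2008.03598

\bibitem{ilp3} O.~Ivanovici, G.~Lebeau, F.~Planchon: New counterexamples to Strichartz estimates for the wave equation on a 2D model convex domain, J. \'Ec. polytech. Math. 8, 1133--1157 (2021); arXiv:2008.02716

\bibitem{kt} M.~Keel, T.~Tao: Endpoint Strichartz estimates, Amer. J. Math. 120, 955--980 (1998)

\bibitem{ls} H.~Lindblad, C.~D.~Sogge: On existence and scattering with minimal regularity for semilinear wave equations, J. Funct. Anal. 130, 357--426 (1995)

\bibitem{ss} H.~F.~Smith, C.~D.~Sogge: On the critical semilinear wave equation outside convex obstacles, J. Amer. Math. Soc. 8, 879--916 (1995)

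\bibitem{stri} R.~S.~Strichartz: Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, Duke Math. J. 44, 705--714 (1977)

\end{thebibliography}

\end{document}
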